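\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{Trace}}
\newcommand{\Span}{\operatorname{Span}}

\title[Normal scalar curvature of focal submanifolds]{A short proof of the Ge--Tang--Yan theorem on the normal scalar curvature of focal submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ge, Tang and Yan proved three bounds for the normal scalar curvature of the focal submanifolds of an isoparametric hypersurface with four principal curvatures. They also found the sets where equality holds: $C_A$ (Condition A), $C_P$ (parallel second fundamental form) and $C_E$ (Einstein condition). We give a short proof of the whole theorem. For the OT-FKM type, $C_A$ is computed from the dimension of a cyclic Clifford module, $C_P$ on $M_+$ is read off from $C_A$ on $M_-$, and $C_E$ follows from two traces of one matrix identity.
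\end{abstract}

\maketitle

\section{\textbf{Introduction}}

A closed connected hypersurface of the unit sphere is \emph{isoparametric} if its principal curvatures are constant. Its parallel hypersurfaces collapse onto two minimal submanifolds $M_+$ and $M_-$, the \emph{focal submanifolds}. In this paper the number of distinct principal curvatures is $g=4$, and their multiplicities are $m_1,m_2,m_1,m_2$. Let $M$ be either focal submanifold, and put
\[
(p,q)=(m_1,m_2)\ \text{ on } M_+,\qquad (p,q)=(m_2,m_1)\ \text{ on } M_-.
\]
By M\"unzner \cite{Mun}, $M$ has dimension $p+2q$ and codimension $p+1$, and the shape operator $S_\xi$ of every unit normal $\xi$ has eigenvalues $1,-1,0$ with multiplicities $q,q,p$.

These hypersurfaces have been classified (\cite{CCJ07}, \cite{Imm08}, \cite{Chi}). Up to congruence, each one is of OT-FKM type (see below), or is a principal orbit of $SO(5)$ in $\Lambda^2\R^5$, with multiplicities $(2,2)$, or is a principal orbit of $U(5)$ in $\Lambda^2\C^5$, with multiplicities $(4,5)$.

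Following Ozeki and Takeuchi \cite{OT}, a point of $M$ satisfies \emph{Condition A} if $\ker S_\xi$ is the same for all unit normals $\xi$ at that point. Let $C_A$ be the set of such points. Let $C_P$ be the set where the covariant derivative $\overline\nabla S$ of the second fundamental form vanishes, and $C_E$ the set where the Ricci tensor is a multiple of the metric. For an orthonormal normal basis $\xi_0,\dots,\xi_p$ write $S_\alpha=S_{\xi_\alpha}$. The \emph{normal scalar curvature} is
\[
\rho^\perp=\sum_{\alpha,\beta=0}^p\|[S_\alpha,S_\beta]\|^2 .
\]
Our purpose is to give a simpler proof of the following result.

\begin{thm}[Ge--Tang--Yan {\cite[Theorem 1.1]{GTY}}]\label{main}
At every point of $M$,
\begin{gather}
2pq(p+1)\le\rho^\perp\le 8pq(p+1),\label{first}\\
\rho^\perp\ge 2pq(p+1)+\frac{6pq(p+1)}{p+2q}\,(2q-p-2).\label{second}
\end{gather}
The lower bound in \eqref{first} is attained exactly on $C_P$, the upper bound exactly on $C_A$, and the bound \eqref{second} exactly on $C_E$. These sets are given by Tables \ref{plus} and \ref{minus}. There $k\ge1$ and $\Omega_k=(S^k\times S^7)/\mathbb Z_2$. Every listed pair $(m_1,m_2)$ other than $(2,2)$ refers to the OT-FKM type, and $D$, $I$ mark the definite and indefinite families.
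\end{thm}

\begin{table}[ht]
\caption{The three sets in $M_+$}\label{plus}
\begin{tabular}{|c|c|c|c|}
\hline
$(m_1,m_2)$ & $C_A$ & $C_P$ & $C_E$\\ \hline
$(1,k)$ & $M_+$ & $\emptyset$ & $\emptyset$\\
$(2,1)$, $(6,1)$ & $\emptyset$ & $M_+$ & $\emptyset$\\
$(3,4k)$ & $S^{4k+3}\sqcup S^{4k+3}$ & $\emptyset$ & $\emptyset$\\
$(4,3)D$ & $\emptyset$ & $M_+$ & $M_+$\\
$(7,8k)$ & $\Omega_k\sqcup\Omega_k$ & $\emptyset$ & $\emptyset$\\
$(2,2)$, $M_+=\C P^3$ & $M_+$ & $\emptyset$ & $\emptyset$\\
all others & $\emptyset$ & $\emptyset$ & $\emptyset$\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The three sets in $M_-$}\label{minus}
\begin{tabular}{|c|c|c|c|}
\hline
$(m_1,m_2)$ & $C_A$ & $C_P$ & $C_E$\\ \hline
$(1,k)$ & $\emptyset$ & $M_-$ & $\emptyset$\\
$(2,1)$, $(6,1)$, $(4,3)D$ & $M_-$ & $\emptyset$ & $\emptyset$\\
$(4,3)I$ & $S^7\sqcup S^7$ & $\emptyset$ & $\emptyset$\\
$(8,7)D$ & $(S^1\times S^{15})/\mathbb Z_2$ & $\emptyset$ & $\emptyset$\\
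$(8,7)I$ & $S^{15}\sqcup S^{15}$ & $\emptyset$ & $\emptyset$\\
$(2,2)$, $M_-=\widetilde G_2(\R^5)$ & $\emptyset$ & $M_-$ & $M_-$\\
all others & $\emptyset$ & $\emptyset$ & $\emptyset$\\ \hline
\end{tabular}
\end{table}

We recall the OT-FKM type (\cite{OT}, \cite{FKM81}). A \emph{Clifford system} on $\R^{2l}$ consists of symmetric matrices $P_0,\dots,P_m$ with $P_\alpha P_\beta+P_\beta P_\alpha=2\delta_{\alpha\beta}\Id$. One exists exactly when $\delta(m)$ divides $l$, where
\[
\delta(1),\dots,\delta(8)=1,2,4,4,8,8,8,8,\qquad \delta(m+8)=16\,\delta(m).
\]
If $l\ge m+2$, the regular levels of $F(x)=|x|^4-2\sum_\alpha\langle P_\alpha x,x\rangle^2$ in $S^{2l-1}$ are isoparametric with $(m_1,m_2)=(m,l-m-1)$, and $M_\pm$ is the level $F=\pm1$. Put $P=P_0\cdots P_m$. When $4\mid m$, the family is \emph{definite} if $P=\pm\Id$ and \emph{indefinite} otherwise.

The inequalities are the easy part of Theorem \ref{main}; the work lies in the tables. The proof in \cite{GTY}, the only one we know, starts from four earlier classifications: those of the focal submanifolds that have a point of Condition A \cite{DN83}, that are Einstein \cite{QTY13}, that are Ricci parallel \cite{TY15}, and that are parallel \cite{LZ16}. It also uses the congruences and homogeneity results of \cite{FKM81}. The remaining cases are then treated one at a time, with long computations for $(7,8k)$ and $(8,7)$. We replace all of this by three arguments.

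\begin{enumerate}
\item In the main cases, Condition A says that the point generates a Clifford module of the least possible dimension. The sets $\Omega_k$ and $(S^1\times S^{15})/\mathbb Z_2$ then appear as sets of matrices of rank one.
\item A point $x\in M_+$ lies in $C_P$ if and only if the points $(x+P_\alpha x)/\sqrt2$ of $M_-$ satisfy Condition A.
\item The Einstein condition on $M_+$ is an identity between matrices. Its trace, and its trace against a product of four $P_\alpha$, force $(m,l)=(4,8)$.
\end{enumerate}

Besides the facts quoted above, we use only the Simons identity, the shape operators computed in \cite[\S4]{FKM81}, and the standard table of real Clifford algebras. Each is stated where it is needed.

\begin{rem}
Like \cite{GTY}, we take the list of families from the classification of isoparametric hypersurfaces. The proof of that classification uses \cite{DN83}, so we do not claim an independent proof of the theorem of Dorfmeister and Neher.
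\end{rem}

Section \ref{s2} proves the inequalities and their equality conditions. Sections \ref{s3}, \ref{s4} and \ref{s5} determine $C_A$, $C_P$ and $C_E$ for the OT-FKM type. Section \ref{s6} treats the two remaining families.

\section{\textbf{Proof of the normal scalar curvature inequalities}}\label{s2}

This section is a condensed form of the computations in \cite[\S2]{GTY} and \cite{LZ16}, included for completeness.

Let $\xi,\eta$ be orthonormal normals, and let $V_+,V_-,V_0$ be the eigenspaces of $S_\xi$. The linear term in $t$ of the identity $S_{\xi+t\eta}^3=(1+t^2)S_{\xi+t\eta}$ gives
\[
S_\xi^2S_\eta+S_\xi S_\eta S_\xi+S_\eta S_\xi^2=S_\eta .
\]
Thus $(3\lambda^2-1)\langle S_\eta u,v\rangle=0$ if $u,v$ are eigenvectors of $S_\xi$ with the same eigenvalue $\lambda$. With respect to $V_+\oplus V_-\oplus V_0$ we therefore have
\[
S_\xi=\begin{pmatrix}\Id&0&0\\0&-\Id&0\\0&0&0\end{pmatrix},\qquad
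S_\eta=\begin{pmatrix}0&A&B\\A^t&0&C\\B^t&C^t&0\end{pmatrix}.
\]
Since $\|S_\eta\|^2=2q$, we have $\|A\|^2+\|B\|^2+\|C\|^2=q$. Put $a(\xi,\eta)=\|A\|^2$. Multiplying the blocks gives
\begin{equation}\label{pair}
\|[S_\xi,S_\eta]\|^2=2q+6a(\xi,\eta),\qquad \tr(S_\xi^2S_\eta^2)=q+a(\xi,\eta).
\end{equation}
With $\tau=\sum_{\alpha\ne\beta}a(\xi_\alpha,\xi_\beta)$ we obtain
\begin{equation}\label{rho}
\rho^\perp=2pq(p+1)+6\tau,\qquad 0\le\tau\le pq(p+1),
\end{equation}
which is \eqref{first}. The upper bound is attained if and only if $B=C=0$ for all pairs, that is, each $S_\beta$ vanishes on each $\ker S_\alpha$. This is Condition A.

The Simons identity for a minimal submanifold of the unit sphere (\cite{Sim68}, \cite{CdK}) reads
\[
\tfrac12\Delta\|S\|^2=\|\overline\nabla S\|^2+\dim M\cdot\|S\|^2-\sum_{\alpha,\beta}\langle S_\alpha,S_\beta\rangle^2-\rho^\perp .
\]
Here $\langle S_\alpha,S_\beta\rangle=2q\delta_{\alpha\beta}$ and $\|S\|^2=2q(p+1)$, so $\|\overline\nabla S\|^2=6\tau$. Hence
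\begin{equation}\label{CP}
C_P=\{\tau=0\},
\end{equation}
and this is the set where the lower bound in \eqref{first} is attained.

Finally let $L=\sum_\alpha S_\alpha^2$. The Gauss equation gives $\mathrm{Ric}=(\dim M-1)\Id-L$, so $C_E$ is the zero set of the traceless part $L^\circ$. We have $\tr L=2q(p+1)$, and \eqref{pair} gives $\|L\|^2=q(p+1)(p+2)+\tau$. Therefore
\begin{equation}\label{traceless}
\|L^\circ\|^2=\tau-\frac{pq(p+1)}{p+2q}\,(2q-p-2).
\end{equation}
Together with \eqref{rho}, this proves \eqref{second} and its equality condition.

\begin{cor}\label{general}
\begin{enumerate}
\item If $2q>p+2$, then $C_P=\emptyset$. If $2q=p+2$, then $C_P=C_E$.
\item The set $C_A$ is disjoint from $C_P$ and from $C_E$.
\item If $C_A\ne\emptyset$, then $\delta(p)$ divides $q$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from \eqref{CP} and \eqref{traceless}. At a point of $C_A$ we have $\tau>0$, and $L$ is singular but nonzero; this gives (2). On the orthogonal complement of the common kernel, $S_\xi^2=|\xi|^2\Id$ for all $\xi$. So $S_0,\dots,S_p$ restrict to a Clifford system on $\R^{2q}$, as observed in \cite{OT}, and (3) follows.
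\end{proof}

\section{\textbf{The set $C_A$: Condition A}}\label{s3}

In Sections \ref{s3}--\ref{s5} the family is of OT-FKM type. We write $E_\pm(Q)$ for the $\pm1$-eigenspaces of $Q$, and $U\ominus V$ for the orthogonal complement of $V$ in $U$. Let $\Sigma=\Span\{P_0,\dots,P_m\}$, with the $P_\alpha$ as an orthonormal basis. Any other orthonormal basis of $\Sigma$ is a Clifford system with the same $F$, and with the same $P$ up to sign. The next two paragraphs are quoted from \cite[4.2 and 4.5]{FKM81}.

A unit vector $x$ lies in $M_+$ if and only if $\langle P_\alpha x,x\rangle=0$ for all $\alpha$. The vectors $P_\alpha x$ then form an orthonormal basis of the normal space, and
\begin{equation}\label{Mplus}
\langle S_{P_\alpha x}u,v\rangle=-\langle P_\alpha u,v\rangle,\qquad
\ker S_{P_\alpha x}=\Span\{P_\alpha P_\beta x:\beta\ne\alpha\}.
\end{equation}

A unit vector $y$ lies in $M_-$ if and only if it is fixed by a unit element of $\Sigma$. When working at $y$ we choose the basis so that $P_0y=y$, and put $E_\pm=E_\pm(P_0)$ and $\Sigma'=\Span\{P_1,\dots,P_m\}$. The spaces $E_\pm$ have dimension $l$ and are interchanged by $P_1,\dots,P_m$. The normal space at $y$ is $N=E_-\ominus\Sigma'y$, of dimension $l-m\ge2$. For a unit $\xi\in N$, the vectors $P_1\xi,\dots,P_m\xi$ are orthonormal in $E_+\ominus\R y$, and
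\begin{equation}\label{Mminus}
\operatorname{Im}S_\xi=\Sigma'y\oplus\Sigma'\xi,\qquad
\ker S_\xi=(E_+\ominus\R y)\ominus\Sigma'\xi .
\end{equation}

\subsection{Cyclic submodules}
For a Clifford system $Q_1,\dots,Q_r$, let $\A$ be the algebra generated by the $Q_i$, and $\A^0$ the subalgebra generated by the products $Q_iQ_j$. Let $\R(s)$ be the algebra of real $s\times s$ matrices. From the table of Clifford algebras \cite[Ch.~I, \S4]{LM} we need
\begin{equation}\label{table}
\A^0\cong\mathbb H\oplus\mathbb H\quad(r=4),\qquad
\A^0\cong\R(8)\oplus\R(8),\quad\A\cong\R(16)\quad(r=8).
\end{equation}
In both cases the two summands of $\A^0$ act separately on the two eigenspaces of the involution $Q_1\cdots Q_r$.

\begin{lem}\label{cyclic}
For $z\ne0$, the $r$-dimensional spaces $W_i=\Span\{Q_iQ_1z,\dots,Q_iQ_rz\}$, $1\le i\le r$, coincide if and only if $\dim\A^0z=r$.
\end{lem}

\begin{proof}
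Each $W_i$ lies in $\A^0z$, which proves ``if''. Conversely, $z\in W_i$ and $Q_iQ_jW_j=W_i$. So if all the $W_i$ are equal, they are invariant under $\A^0$ and equal $\A^0z$.
\end{proof}

This invariance was noticed in \cite[\S\S3.3--3.4]{GTY}. Combining it with the next lemma removes the need for octonions or coordinates.

\begin{lem}\label{rank}
Let $\mathcal B\cong\R(s)$ be an algebra generated by orthogonal transformations of a Euclidean space $V$ of dimension $st$. The unit vectors $z$ with $\dim\mathcal Bz=s$ form a submanifold isometric to $(S^{s-1}\times S^{t-1})/\mathbb Z_2$.
\end{lem}

\begin{proof}
The module $V$ is an orthogonal sum of $t$ copies of $\R^s$. An isomorphism $\phi$ between two copies is an isometry up to scale, because $\phi^t\phi$ commutes with $\R(s)$. So we may identify $V$ isometrically with the $s\times t$ matrices, with $\mathcal B$ acting on the left. Then $\dim\mathcal Bz=s\cdot\operatorname{rank}z$. The unit matrices of rank one are the products $uv^t$ of unit vectors, with $(u,v)$ determined up to a common sign. The map $(u,v)\mapsto uv^t$ is a local isometry.
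\end{proof}

From now on $\A$ and $\A^0$ belong to the system $P_0,\dots,P_m$.

\subsection{$M_+$ of OT-FKM type}

\begin{prop}\label{CAplus}
On $M_+$, the set $C_A$ is $M_+$ for $(1,k)$, is $S^{4k+3}\sqcup S^{4k+3}$ for $(3,4k)$, is $\Omega_k\sqcup\Omega_k$ for $(7,8k)$, and is empty otherwise.
\end{prop}

\begin{proof}
If $C_A\neq\emptyset$, then $\delta(m)$ divides both $l$ and $l-m-1$, by Corollary \ref{general}(3). Hence $\delta(m)\mid m+1$, and $m\in\{1,3,7\}$. By \eqref{Mplus} and Lemma \ref{cyclic}, a point $x\in M_+$ lies in $C_A$ if and only if $\dim\A^0x=m+1$. This always holds for $m=1$.

Let $m=3$ or $7$, so that $l=(k+1)(m+1)$. The symmetric involution $P$ anticommutes with every $P_\alpha$. Thus $E_\pm(P)$ have dimension $l$, and their unit vectors lie in $M_+$. Write $x=x_++x_-$ with $x_\pm\in E_\pm(P)$. By \eqref{table}, $\A^0x=\A^0x_+\oplus\A^0x_-$, and a nonzero summand has dimension at least $m+1$. So a point of $C_A$ lies in $E_+(P)$ or in $E_-(P)$.

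For $m=3$, the algebra acts on each of these spaces as $\mathbb H$, so every unit vector in them qualifies. For $m=7$, it acts as $\R(8)$, and Lemma \ref{rank} with $(s,t)=(8,k+1)$ gives one copy of $\Omega_k$ in each.
\end{proof}

\subsection{$M_-$ of OT-FKM type}
For orthonormal $\xi,\eta\in N$, define the $m\times m$ matrix $Z=Z(\xi,\eta)$ by $Z_{ij}=\langle P_i\xi,P_j\eta\rangle$. It represents the orthogonal projection $\Sigma'\eta\to\Sigma'\xi$. It is skew, since $Z_{ij}+Z_{ji}=2\delta_{ij}\langle\xi,\eta\rangle=0$.

\begin{lem}\label{parity}
The dimension of $\Sigma'\xi\cap\Sigma'\eta$ is even.
\end{lem}

\begin{proof}
The intersection consists of the vectors whose length is preserved by the projection. It corresponds to $\ker(\Id-Z^tZ)=\ker(\Id+Z^2)$, on which $Z$ is a complex structure.
\end{proof}

The next lemma is the case $m_2<0$ of \cite[4.2(i)]{FKM81}.

\begin{lem}\label{hopf}
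Every unit vector $z$ in an $\A$-submodule $W$ of dimension $2m$ lies in $M_-$.
\end{lem}

\begin{proof}
Choose the basis of $\Sigma$ so that $\langle P_iz,z\rangle=0$ for $i\ge1$. Write $z=z_++z_-$ with $z_\pm$ in the $m$-dimensional spaces $W\cap E_\pm(P_0)$. Then $z_-\perp P_iz_+$ for $i\geq1$. If $z_+\ne0$, these vectors span $W\cap E_-(P_0)$, so $z_-=0$. In either case $P_0z=\pm z$.
\end{proof}

\begin{prop}\label{CAminus}
On $M_-$, the set $C_A$ is $M_-$ for $(2,1)$, $(6,1)$ and $(4,3)D$. For $(4,3)I$ and $(8,7)I$ it is the union $S^{2m-1}\sqcup S^{2m-1}$ of the unit spheres of $E_\pm(P)$. For $(8,7)D$ it is $(S^1\times S^{15})/\mathbb Z_2$. It is empty otherwise.
\end{prop}

\begin{proof}
By \eqref{Mminus}, $y\in C_A$ if and only if $\Sigma'\xi$ is the same for all $\xi$ in an orthonormal basis of $N$. In that case $m$ is even by Lemma \ref{parity}, and $l-m\le m$ because $P_1N\subset\Sigma'\xi$. Since $\delta(m)\mid l$ and $l\ge m+2$, only
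\[
(m,l)=(2,4),\ (6,8),\ (4,8),\ (8,16)
\]
remain.

In the first two cases $l=m+2$, so $N$ has an orthonormal basis $\xi,\eta$. The spaces $\Sigma'\xi$ and $\Sigma'\eta$ are hyperplanes in $E_+\ominus\R y$. They meet in dimension at least $m-1$, so they coincide by Lemma \ref{parity}. Thus $C_A=M_-$.

In the last two cases $\dim N=m=\delta(m)$. Condition A says that the vectors $P_i\xi$, for $i\ge1$ and $\xi\in N$, span only $m$ dimensions. Equivalently, $P_iN$ is independent of $i\geq1$, and so is its orthogonal complement $P_i\Sigma'y$ in $E_+$. By Lemma \ref{cyclic} this means $\dim\mathcal By=m$, where $\mathcal B$ is the even algebra of $P_1,\dots,P_m$. As $P_0y=y$, we have $\A y=\mathcal By\oplus P_1\mathcal By$. With Lemma \ref{hopf} we conclude that
\begin{equation}\label{criterion}
C_A=\{y\in S^{2l-1}:\dim\A y=2m\}.
\end{equation}

In the indefinite families, $P$ is a central symmetric involution in $\A$, and $E_\pm(P)$ are nonzero submodules of $\R^{4m}$. The dimension of any submodule is a multiple of $2\delta(m)=2m$. So $E_\pm(P)$ are both irreducible, of dimension $2m$. Since $\A y=\A y_+\oplus\A y_-$ for the components $y_\pm\in E_\pm(P)$, the set \eqref{criterion} is the union of their unit spheres.

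In the definite families $P_0=\pm P_1\cdots P_m$. For $m=4$, every $y\in M_-$ is then an eigenvector of $P_1P_2P_3P_4$, so $\dim\mathcal By=4$ by \eqref{table}, and $C_A=M_-$. For $m=8$, the algebra $\A$ is generated by $P_1,\dots,P_8$, so $\A\cong\R(16)$. Now \eqref{criterion} and Lemma \ref{rank} with $(s,t)=(16,2)$ finish the proof.
\end{proof}

\section{\textbf{The set $C_P$: parallel second fundamental form}}\label{s4}

\begin{prop}\label{CPminus}
On $M_-$ of OT-FKM type, $C_P=M_-$ if $m=1$, and $C_P=\emptyset$ otherwise.
\end{prop}

\begin{proof}
By \eqref{Mminus}, $S_\xi^2$ is the orthogonal projection onto $\Sigma'y\oplus\Sigma'\xi$. Hence $\tr(S_\xi^2S_\eta^2)=m+\|Z(\xi,\eta)\|^2$. Here $q=m$, so \eqref{pair} gives $a(\xi,\eta)=\|Z(\xi,\eta)\|^2$. By \eqref{CP}, $y\in C_P$ if and only if the $l-m$ spaces $\Sigma'\xi_\alpha\subset E_+\ominus\R y$ are mutually orthogonal. This requires $m(l-m)\le l-1$, that is, $(m-1)(l-m-1)\le0$, so $m=1$. Conversely, a skew $1\times1$ matrix is zero.
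\end{proof}

For $M_+$ we pass to $M_-$ along normal geodesics. The points $y_\alpha$ below are the \emph{mirror points} of Chi, who related the blocks $A,B,C$ at $x$ and at $y_\alpha$ for general families (\cite{Chi12}, \cite[IV, \S6]{Chi}). We prove directly the one consequence that we need.

\begin{lem}\label{mirror}
A point $x\in M_+$ lies in $C_P$ if and only if each $y_\alpha=(x+P_\alpha x)/\sqrt2$, $0\le\alpha\le m$, is a point of Condition A in $M_-$.
\end{lem}

\begin{proof}
By \eqref{CP} and symmetry in the indices, it suffices to show that $y=y_0$ satisfies Condition A if and only if $a(P_0x,P_ix)=0$ for all $i\ge1$.

Put $\xi=(x-P_0x)/\sqrt2$. Then $y\in E_+$ and $\xi\in E_-$ are unit vectors, and $\langle P_iy,\xi\rangle=\langle P_ix,x\rangle=0$ for $i\geq 1$. So $y\in M_-$ and $\xi\in N$. The space $T_xM_+$ is the orthogonal complement of $y$, $\xi$ and the vectors $P_iy+P_i\xi$. By \eqref{Mminus},
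\[
T_xM_+\cap E_-=N\ominus\R\xi,\qquad T_xM_+\cap E_+=\ker S_\xi ,
\]
where $S_\xi$ is the shape operator of $M_-$ at $y$. Both spaces have dimension $m_2$, so by \eqref{Mplus} they are the eigenspaces $V_+$ and $V_-$ of $S_{P_0x}$.

By \eqref{Mplus} again, all the $a(P_0x,P_ix)$ vanish if and only if $\Sigma'\eta\perp\ker S_\xi$ for every $\eta\in N\ominus\R\xi$. By \eqref{Mminus} this says that $\Sigma'\eta\subset\Sigma'\xi$ for all such $\eta$, which is Condition A at $y$.
\end{proof}

\begin{prop}\label{CPplus}
On $M_+$ of OT-FKM type, $C_P=M_+$ for $(2,1)$, $(6,1)$ and $(4,3)D$, and $C_P=\emptyset$ otherwise.
\end{prop}

\begin{proof}
Lemma \ref{mirror} and Proposition \ref{CAminus} settle every case except $(8,7)$ and $(4,3)I$. Corollary \ref{general}(1) excludes $(8,7)$.

For $(4,3)I$, suppose $x\in C_P$, and write $x=u+v$ with $u\in E_+(P)$ and $v\in E_-(P)$. Neither $u$ nor $v$ is zero, because $x\notin M_-$. Each $y_\alpha$ lies in $E_+(P)$ or $E_-(P)$, so $P_\alpha v=-v$ or $P_\alpha u=-u$. Anticommuting involutions have no common eigenvector. Hence this can hold for at most two of the five indices $\alpha$, a contradiction.
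\end{proof}

\section{\textbf{The set $C_E$: Einstein condition}}\label{s5}

\begin{prop}\label{CE}
For the OT-FKM type, $C_E=M_+$ on $M_+$ of the family $(4,3)D$. On every other focal submanifold $C_E=\emptyset$.
\end{prop}

\begin{proof}
On $M_-$ we argue as in \cite{QTY13}. By \eqref{Mminus}, the operator $\sum_\alpha(\Id-S_\alpha^2)=(p+1)\Id-L$ vanishes on $\Sigma'y$. It is not zero, so it is not a multiple of the identity.

Now let $x\in M_+$ be a point of $C_E$. Put $v_{\alpha\beta}=P_\alpha P_\beta x$ and $\nu=m(m+1)/2$. By \eqref{Mplus}, the projection $\Id-S_{P_\alpha x}^2$ equals $\sum_{\beta\ne\alpha}v_{\alpha\beta}v_{\alpha\beta}^t$. Summing over $\alpha$, which recovers the Ricci formula used in \cite{QTY13}, we see that $\sum_{\alpha<\beta}v_{\alpha\beta}v_{\alpha\beta}^t$ is a multiple of the projection onto $T_xM_+$. Thus, for some $c\in\R$, we have on $\R^{2l}$
\begin{equation}\label{frame}
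\sum_{\alpha<\beta}v_{\alpha\beta}v_{\alpha\beta}^t
=c\Big(\Id-xx^t-\sum_\alpha(P_\alpha x)(P_\alpha x)^t\Big).
\end{equation}
Taking the trace gives
\begin{equation}\label{trace1}
\nu=c\,(2l-m-2).
\end{equation}
Evaluating \eqref{frame} on the unit tangent vector $v_{01}$ gives
\begin{equation}\label{c}
c=\sum_{\alpha<\beta}\langle v_{\alpha\beta},v_{01}\rangle^2
=1+\sum_{2\le\alpha<\beta}\langle P_0P_1P_\alpha P_\beta x,x\rangle^2 .
\end{equation}

Suppose that $c>1$. By \eqref{c}, $m\ge3$ and there is a product $R$ of four distinct generators with $r=\langle Rx,x\rangle\ne0$. We take the trace of \eqref{frame} against $R$, as in the usual derivation of Fierz identities.

The matrix $R$ anticommutes with its four factors and commutes with the other $m-3$ generators. So $\tr R=0$, and $R$ anticommutes with exactly $4(m-3)$ of the $\nu$ products $P_\alpha P_\beta$, $\alpha<\beta$, and commutes with the rest. If $Q$ is orthogonal and $RQ=\pm QR$, then $\langle RQx,Qx\rangle=\pm r$. Hence
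\[
\big(\nu-8(m-3)\big)\,r=c\,\big(0-1+4-(m-3)\big)\,r ,
\]
which rearranges to
\begin{equation}\label{trace2}
2(c-1)(m-6)=(m-4)(9-m).
\end{equation}
For $c>1$ and $m\ge3$, comparing signs leaves only $(m,c)=(3,2)$, $(7,4)$, $(8,2)$. Then \eqref{trace1} gives $l=4$, $8$, $14$, respectively. The first two violate $l\ge m+2$, and the third violates $\delta(m)\mid l$.

Therefore $c=1$, and \eqref{trace1} becomes $l=(m^2+3m+4)/4$. For $m\ge11$ this is less than $\delta(m)$: check $11\le m\le18$, and note that $\delta$ grows faster under $m\mapsto m+8$. For $m\le10$ the integer solutions are
\[
(m,l)=(1,2),\ (4,8),\ (5,11),\ (8,23),\ (9,28).
\]
Only $(4,8)$ satisfies both $l\ge m+2$ and $\delta(m)\mid l$.

So $C_E$ is empty unless $(p,q)=(4,3)$. In that case $2q=p+2$, so $C_E=C_P$ by Corollary \ref{general}(1), and Proposition \ref{CPplus} applies.
\end{proof}

\section{\textbf{The focal submanifolds with multiplicities $(2,2)$ and $(4,5)$}}\label{s6}

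In both families the focal submanifolds are the orbits of
\[
x_1=e_1\wedge e_2,\qquad x_2=(e_1\wedge e_2+e_3\wedge e_4)/\sqrt2
\]
(see \cite{OT}, \cite[\S4]{QTY13}). It is therefore enough to work at these two points. For $X$ in the Lie algebra of the group, differentiating the normal field $\exp(tX)\xi$ along the curve $\exp(tX)x$ gives
\begin{equation}\label{orbit}
S_\xi(X\cdot x)=-(X\cdot\xi)^\top .
\end{equation}

\begin{prop}\label{exceptional}
For $(2,2)$, we have $C_P=C_E=M_-$ and $C_A=\emptyset$ on $M_-=\widetilde G_2(\R^5)$, while $C_A=M_+$ and $C_P=C_E=\emptyset$ on $M_+=\C P^3$. For $(4,5)$, all three sets are empty on both focal submanifolds.
\end{prop}

\begin{proof}
\emph{The case $(2,2)$.} Identify $\Lambda^2\R^5$ with $\mathfrak{so}(5)$. The orbit of $x_1$ is $\widetilde G_2(\R^5)$. Its isotropy group $SO(2)\times SO(3)$ acts irreducibly on the tangent space $\R^2\otimes\R^3$, so the orbit is Einstein. Since $2q=p+2$, Corollary \ref{general} gives $C_P=C_E=M_-$ and $C_A=\emptyset$.

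The orbit of $x_2$ is $SO(5)/U(2)=\C P^3$. Split $\mathfrak{so}(4)=\Lambda_+\oplus\Lambda_-$ into commuting copies of $\mathfrak{so}(3)$, with $x_2\in\Lambda_+$. For $\xi\in\Lambda_-$ and $X\in\mathfrak{so}(5)$ we have $\langle[X,x_2],\xi\rangle=\langle X,[x_2,\xi]\rangle=0$. So $\Lambda_-$ is the three-dimensional normal space. By \eqref{orbit}, every $S_\xi$ vanishes on the plane $[\Lambda_+,x_2]$. Thus $C_A=M_+$, and $C_P=C_E=\emptyset$ by Corollary \ref{general}(2).

\emph{The case $(4,5)$.} For $(p,q)=(4,5)$ and $(5,4)$ we have $\delta(p)\nmid q$ and $2q>p+2$. Hence $C_A=C_P=\emptyset$ by Corollary \ref{general}. At an Einstein point $L$ would be the scalar $2q(p+1)/(p+2q)$, which lies strictly between $0$ and $p+1$. The centre of $U(5)$ provides the unit tangent vector $ix$, and \eqref{orbit} gives
\[
\langle L(ix),ix\rangle=\sum_{\alpha=0}^p|(i\xi_\alpha)^\top|^2 .
\]
We show that this sum is $0$ at $x_1$ and $p+1$ at $x_2$.

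The orbit of $x_1$ consists of the unit vectors in the cone of decomposable bivectors, a complex variety of dimension $7$. Its normal space is therefore complex, and the sum is $0$.

That orbit has codimension $6$ in $S^{19}$, so the orbit of $x_2$ has codimension $5$. The skew map $\xi\mapsto(i\xi)^\perp$ on this odd-dimensional normal space has a nonzero kernel. It commutes with the isotropy group, which is transitive on the unit normals because the tubes are orbits. So the map vanishes. Since also $i\xi\perp x_2$, every $i\xi$ is tangent, and the sum is $p+1$.
\end{proof}

Section \ref{s2} and Propositions \ref{CAplus}, \ref{CAminus}, \ref{CPminus}, \ref{CPplus}, \ref{CE} and \ref{exceptional} together prove Theorem \ref{main}.

\begin{thebibliography}{QTY13}

\bibitem[CCJ07]{CCJ07} T. E. Cecil, Q.-S. Chi and G. R. Jensen, \emph{Isoparametric hypersurfaces with four principal curvatures}, Ann. of Math. \textbf{166} (2007), 1--76.

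\bibitem[CdK70]{CdK} S. S. Chern, M. do Carmo and S. Kobayashi, \emph{Minimal submanifolds of a sphere with second fundamental form of constant length}, in: Functional Analysis and Related Fields, Springer, 1970, 59--75.

\bibitem[Chi]{Chi} Q.-S. Chi, \emph{Isoparametric hypersurfaces with four principal curvatures}, II, Nagoya Math. J. \textbf{204} (2011), 1--18; III, J. Differential Geom. \textbf{94} (2013), 469--504; IV, J. Differential Geom. \textbf{115} (2020), 225--301.

\bibitem[Chi12]{Chi12} Q.-S. Chi, \emph{A new look at Condition A}, Osaka J. Math. \textbf{49} (2012), 133--166.

\bibitem[DN83]{DN83} J. Dorfmeister and E. Neher, \emph{Isoparametric triple systems of algebra type}, Osaka J. Math. \textbf{20} (1983), 145--175.

\bibitem[FKM81]{FKM81} D. Ferus, H. Karcher and H. F. M\"unzner, \emph{Cliffordalgebren und neue isoparametrische Hyperfl\"achen}, Math. Z. \textbf{177} (1981), 479--502. English translation: arXiv:1112.2780.

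\bibitem[GTY20]{GTY} J. Q. Ge, Z. Z. Tang and W. J. Yan, \emph{Normal scalar curvature inequality on the focal submanifolds of isoparametric hypersurfaces}, Int. Math. Res. Not. IMRN (2020); arXiv:1610.03912.

\bibitem[Imm08]{Imm08} S. Immervoll, \emph{On the classification of isoparametric hypersurfaces with four distinct principal curvatures in spheres}, Ann. of Math. \textbf{168} (2008), 1011--1024.

\bibitem[LM89]{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin Geometry}, Princeton University Press, 1989.

\bibitem[LZ16]{LZ16} Q. C. Li and L. Zhang, \emph{On focal submanifolds of isoparametric hypersurfaces and Simons formula}, arXiv:1501.07043.

\bibitem[M\"un]{Mun} H. F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren}, I, Math. Ann. \textbf{251} (1980), 57--71; II, Math. Ann. \textbf{256} (1981), 215--232.

\bibitem[OT]{OT} H. Ozeki and M. Takeuchi, \emph{On some types of isoparametric hypersurfaces in spheres}, I, T\^ohoku Math. J. \textbf{27} (1975), 515--559; II, T\^ohoku Math. J. \textbf{28} (1976), 7--55.

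\bibitem[QTY13]{QTY13} C. Qian, Z. Z. Tang and W. J. Yan, \emph{New examples of Willmore submanifolds in the unit sphere via isoparametric functions, II}, Ann. Global Anal. Geom. \textbf{43} (2013), 47--62.

\bibitem[Sim68]{Sim68} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. \textbf{88} (1968), 62--105.

\bibitem[TY15]{TY15} Z. Z. Tang and W. J. Yan, \emph{Isoparametric foliation and a problem of Besse on generalizations of Einstein condition}, Adv. Math. \textbf{285} (2015), 1970--2000.

\end{thebibliography}

\end{document}
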